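\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\MinCSP}{\mathsf{Min}\text{-}\mathsf{CSP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cdeg}{cdeg}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
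\DeclareMathOperator{\polylog}{polylog}

\title{Streaming Satisfiability and Minimization of\\ All Finite-Domain CSPs Under Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the one-pass space complexity of every finite-domain Constraint Satisfaction Problem (CSP) in the strict-turnstile model, where constraints are both inserted and deleted. Bandekar, Sharma, and Velusamy [2026] settled satisfiability over the Boolean domain. They left open larger domains, as well as the problem of approximating the minimum number of violated constraints. We resolve both questions.

The \emph{capturing degree} of a relation $R\subseteq D^k$ is the least $d$ such that $R$ is the zero set of a sum of functions that each read at most $d$ coordinates. Let $d\ge1$ be the largest capturing degree in the core of a constraint language. On $n$ variables and streams of polynomial length, $O(n^d\eps^{-2}\polylog(n/\eps))$ bits suffice to approximate the minimum number of violations within a factor $1+\eps$, while $\Omega(n^d\log\log n)$ bits are needed just to decide satisfiability. The approximation algorithm and the $\log\log n$ factor are new for Boolean CSPs as well. For example, linear equations with $k$ variables each, over any nontrivial finite abelian group, need $\widetilde\Theta(n^{\lceil k/2\rceil})$ bits.

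The lower bound uses a selection function built from two-valued boxes, and an encoding with one entry for each of exponentially many assignments. The upper bound repeatedly moves frequency from rows of high leverage to the output and subsamples the rest. It yields a sparsifier that preserves the number of violations of every assignment.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{constraint language} is a finite family $\Gamma$ of $k$-ary relations on a finite domain $D$. A constraint on the variables $x_1,\ldots,x_n$ has the form $R(x_{i_1},\ldots,x_{i_k})$ with $R\in\Gamma$. An assignment of values in $D$ \emph{violates} it if the tuple it receives lies outside $R$. Given a multiset of constraints, the problem $\CSP(\Gamma)$ asks whether some assignment violates none of them, and $\MinCSP(\Gamma)$ asks for an approximation to the least possible number of violations. Coloring with three or more colors, Unique Games, and linear equations modulo an odd prime are standard examples over non-Boolean domains.

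We study the memory needed for these problems when the instance is read once, as a stream of updates. An \emph{insertion-only} stream can only add constraints. A \emph{strict-turnstile} stream can also delete a copy that is currently present. The language is fixed, streams have length polynomial in $n$, and running time is not restricted.

\paragraph{Insertion-only streams.}
Without deletions, the relevant parameter is \emph{non-redundancy}, the largest size of an instance in which no constraint follows from the others. Sharma and Velusamy~\cite{SV26} proved this for satisfiability of Boolean CSPs and of CSPs with literals. Brakensiek, Putterman, Sharma, and Velusamy~\cite{BPSV26} showed that, over every finite domain, the non-redundancy of the \emph{core} governs both satisfiability and $(1+\eps)$-approximation of $\MinCSP$. They also extended the characterization of exact optimization by Kol, Paramonov, Saxena, and Yu~\cite{KPSY23} to all finite domains.

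\paragraph{Turnstile streams.}
Ahn, Guha, and McGregor~\cite{AGM12} showed that bipartiteness can be tested in near-linear space despite deletions. Bandekar, Sharma, and Velusamy~\cite{BSV26} then classified all nontrivial Boolean languages. If $d$ is the least degree in which every relation is the zero set of an integer polynomial, then satisfiability takes between $\Omega(n^d)$ and $O(n^d\polylog n)$ bits.

Their work leaves two gaps. First, over larger domains it gives an upper bound, in terms of polynomials in integer labels for the domain, but no matching lower bound. They show that the degree identity behind their Boolean lower bound fails for the equation $x+y+z\equiv1\pmod 3$. Second, their algorithm preserves the satisfying assignments but not the number of violations, and they leave the complexity of $\MinCSP$ open even for Boolean languages. We therefore ask:
\begin{quote}
\emph{Does one parameter govern the strict-turnstile space of both $\CSP(\Gamma)$ and $\MinCSP(\Gamma)$ over every finite domain?}
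\end{quote}

\subsection{Our results}

The answer is yes, provided that degree is measured by counting coordinates. A function $D^k\to\mathbb Q$ has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ coordinates. The \emph{capturing degree} $\cdeg(R)$ is the least degree of a function whose zero set is $R$, and $\cdeg(\Gamma)=\max_{R\in\Gamma}\cdeg(R)$. For Boolean relations this is the parameter of~\cite{BSV26}. In general it never exceeds their degree in the labels, and it can be smaller (Section~\ref{sec:examples}).

\begin{theorem}[Main result; Theorems~\ref{thm:lower} and~\ref{thm:upper}, Corollaries~\ref{cor:lb-sparse} and~\ref{cor:min}]\label{thm:main}
Let $\Gamma$ be a constraint language over any finite domain, and suppose that $d=\cdeg(\core(\Gamma))\ge1$. The following hold for randomized one-pass strict-turnstile algorithms with error at most $1/3$.
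\begin{enumerate}
\item[(i)] For every $0<\eps<1$, $\MinCSP(\Gamma)$ can be approximated within a factor $1+\eps$ using $O(n^d\eps^{-2}\polylog(n/\eps))$ bits. In particular, $\CSP(\Gamma)$ can be decided using $O(n^d\polylog n)$ bits.
\item[(ii)] Deciding $\CSP(\Gamma)$, and hence approximating $\MinCSP(\Gamma)$ within any finite factor, requires $\Omega(n^d\log\log n)$ bits.
\end{enumerate}
Moreover, let $\Gamma$ be any language with $\cdeg(\Gamma)\ge1$, and take $d=\cdeg(\Gamma)$ instead. Then the space in (i) suffices to output a reweighted subinstance that preserves the number of violations of every assignment within $1\pm\eps$. The space in (ii) is necessary even to output a subinstance with the same satisfying assignments.
\end{theorem}

The upper bounds hold under any fixed polynomial bound on the stream length. As in~\cite{BSV26}, the lower bounds concern algorithms that are correct on all streams up to a sufficiently large polynomial length. If $\cdeg(\core(\Gamma))=0$, one counter solves both problems, so the classification is complete.

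Theorem~\ref{thm:main} strengthens the main theorem of~\cite{BSV26} in three ways. It covers every finite domain, it approximates $\MinCSP$ in the space previously known to suffice for satisfiability (up to polylogarithmic factors), and it raises the lower bound by a factor of $\log\log n$. The last two improvements already apply to Boolean languages. The $\log\log n$ factor cannot be increased for all languages (Observation~\ref{obs:loglog}).

It follows that the space exponent under deletions is always an integer, and that it can be computed from the core by linear algebra. By contrast, non-redundancy can grow as $n^r$ for any rational $r\ge1$~\cite{BGJLW25}.

\subsection{Related work}

Our starting point is~\cite{BSV26}. From it we take the representation of constraints by integer rows, and the plan of cancelling violated constraints with a selection function. We use two recent results as black boxes. One is the matrix recovery theorem of~\cite{BSV26}, which builds on~\cite{KLMMS17,CKL22}. The other is the streaming-to-sketching theorem of Jiang, Liu, and Yu~\cite{JLY26}. They are stated as Theorems~\ref{thm:recovery} and~\ref{thm:transfer}.

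For Boolean relations, capturing degree is de Wolf's nondeterministic degree~\cite{dW03} of the complement. Capturing polynomials were used for kernelization in~\cite{CJP20}. Measuring degree by the number of coordinates is standard, and~\cite{BPSV26} use this measure for exact optimization.

Offline sparsifiers for codes and CSPs appear in~\cite{KPS24,BG25}. For the Boolean equality relation they are cut sparsifiers. In weighted turnstile streams, Chen, Khanna, and Li~\cite{CKL22} construct cut sparsifiers in $\widetilde O(n/\eps^3)$ space, and Lin, Mirrokni, and Woodruff~\cite{LMW26} obtain near-optimal space and time. We claim no improvement in that case. It does show that the factor $\eps^{-2}$ is necessary for sparsification in general~\cite{ACKQWZ16}.

Several of our ingredients have earlier analogues. Alternately saving important rows and sampling the rest follows~\cite{Kou14,CKL22}. Lowering row weights to cap leverage scores appears in~\cite{CLMMPS15}, and pairing a counting bound with a union bound is familiar from cut sparsification~\cite{BK96}. Our counting bound is proved in the style of the perceptron mistake bound~\cite{Nov62}. The assignments in our lower bound resemble the uniquely intersecting inputs for set disjointness~\cite{Raz92}. A $\log\log$ factor with the same arithmetic origin as ours occurs in $\ell_0$ estimation~\cite{KNW10,JLY26}.

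\subsection{Organization}

Section~\ref{sec:overview} describes both arguments on a ternary example. Section~\ref{sec:prelims} fixes notation and constructs the selection function. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds, with the row sparsification algorithm deferred to Appendix~\ref{sec:algorithm}. Section~\ref{sec:examples} works out examples and lists what remains open.

\section{Technical Overview}\label{sec:overview}

Our running example is the obstacle identified in~\cite[Section 6.2]{BSV26},
\[
R_3=\{z\in\{0,1,2\}^3: z_1+z_2+z_3\equiv1\pmod 3\}.
\]
It is a core and has capturing degree two.

\subsection{Upper Bound}

\paragraph{Value indicators.}
The function $((z_1+z_2)\bmod3)-((1-z_3)\bmod3)$ has zero set $R_3$, and each of its two terms reads at most two coordinates. Expand it in indicators of partial assignments. Each constraint $C$ then becomes a sparse integer vector $u_C$ of dimension $O(n^2)$, and each assignment becomes a $0/1$ vector $x$. The constraint is violated exactly when $\ip{u_C}{x}\ne0$.

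\paragraph{From satisfiability to counting.}
Let $f_C$ be the number of copies of $C$. The algorithm of~\cite{BSV26} approximates the form $\sum_C f_C^2\ip{u_C}{x}^2$. This form distorts the number of violations, because it squares frequencies and weights different violating tuples differently. We use it only as a guide, to choose the queries made to a CountSketch. The answers estimate each frequency up to an error that would have small leverage as a row of its own. We move slightly less than each estimate to the output. The remainder is nonnegative and has small leverage.

\paragraph{Sampling the remainder.}
After logarithmically many such rounds, we keep each remaining row with probability $1/2$, double it, and start again. The difficulty is to show that sampling is safe for all assignments at once. Suppose that $x$ has at most $w$ violations and that leverage has been capped at $1/K$. We show that the inner products of $x$ with all rows of remaining frequency at least $\theta$ can be reconstructed from only $O(w/(K\theta))$ inner products. There are consequently few enough violation patterns for a union bound.

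\subsection{Lower Bound}

\paragraph{The Boolean argument.}
In~\cite{BSV26}, the variables form $k$ groups and Alice holds one bit for each constraint. Bob's assignment singles out one variable in each group, so that exactly one constraint receives a chosen tuple $b\notin R$. Alice sends sketches of the subinstances obtained by fixing at most $k-d$ variables. Bob combines them, using a polynomial of degree $k-d$, so that every other violated constraint cancels. For $R_3$, no polynomial of degree $k-d=1$ can do this.

\paragraph{Selection by boxes.}
We replace monomials by indicators of \emph{boxes} $[a,b]=\prod_i\{a_i,b_i\}$. For $R_3$, take $b=000$. Give $[a,b]$ coefficient $2$ if $a$ is a permutation of $011$ or $012$, coefficient $-1$ if it is a permutation of $022$, and coefficient $-2$ if it is a permutation of $112$. The resulting sum equals $9$ at $000$ and vanishes on all other tuples outside $R_3$. Every box used has dimension at least two. In general, boxes of dimension at least $\cdeg(R)$ suffice.

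\paragraph{Indexing by assignments.}
Bob now needs a sketch of the constraints whose tuples lie in a given box. Over three values, this set depends on how his assignment divides each group between the values $1$ and $2$. Alice would have to prepare exponentially many sketches, which gives no bound if she holds only $O(n^3)$ bits.

We therefore enlarge her input as well. She holds one number for each \emph{assignment} that Bob might choose. For each box type, these assignments split into cells of size $\Omega(n^d)$, and one sketch serves all assignments in a cell. The input and the message are both exponentially long, but there are $\Omega(n^d)$ input entries per sketch. Only this ratio matters.

\paragraph{The extra factor.}
We let the entries range up to $Q\approx\sqrt{\log n}$. If the sketch is too small, two inputs collide. This produces a vector in the kernel of the sketch that involves only one violated constraint, with coefficient a small multiple of a fixed constant. After scaling, that coefficient becomes $Q!$ times the constant. Large random frequencies on the satisfied constraints then hide the other coordinates of the vector.

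\section{Preliminaries}\label{sec:prelims}

Let $q=|D|$ and $[n]=\{1,\ldots,n\}$. Logarithms are to base two. Implicit constants may depend on $D$ and $\Gamma$.

\subsection{Relations, instances, and streams}

As in~\cite{BSV26}, a constraint may repeat a variable, so the set of possible constraints is $\mathcal U_n=\Gamma\times[n]^k$. An instance is a frequency vector $f\in\Z_{\ge0}^{\mathcal U_n}$, and $e_C$ denotes one copy of $C$. An \emph{$R$-instance} uses only the relation $R$. We write $\alpha(C)\in D^k$ for the tuple that an assignment $\alpha$ gives to $C$, and put
\[
\val_f(\alpha)=\sum_C f_C\,\one[\alpha\text{ violates }C].
\]
A \emph{$(1\pm\eps)$-sparsifier} of $f$ is an instance $y$ with $\supp y\subseteq\supp f$ and $|\val_y(\alpha)-\val_f(\alpha)|\le\eps\val_f(\alpha)$ for all $\alpha$. An \emph{exact sparsifier} is a subset of $\supp f$ with the same satisfying assignments as $f$. For $\eps<1$, the support of a $(1\pm\eps)$-sparsifier is an exact sparsifier.

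A strict-turnstile stream starts from zero, changes one frequency by $\pm1$ at each step, and keeps all frequencies nonnegative. Space includes stored random seeds, working memory, and the output.

\subsection{Linear sketches}

A \emph{linear sketch} consists of a homomorphism $L$ from $\Z^{\mathcal U_n}$ to a finite abelian group, chosen by a public random seed, and a decoder that sees the seed and $L(f)$. Its \emph{size} is the maximum of $\log|\im L|$ over all seeds.

\subsection{Cores and pinning}

An \emph{endomorphism} of $\Gamma$ is a map $D\to D$ that, applied coordinatewise, sends each relation into itself. The language is a \emph{core} if all its endomorphisms are permutations. Let $e$ be an endomorphism with a smallest image $D^*$, and let $\core(\Gamma)$ be the family $(R\cap(D^*)^k)_{R\in\Gamma}$ on $D^*$. This is a core, since a non-injective endomorphism of it could be composed with $e$ to give a smaller image. The next two lemmas are known~\cite{BPSV26}, and we include the short proofs.

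\begin{lemma}[Reduction to the core]\label{lem:core}
For every instance $f$, the minimum of $\val_f$ over $D^n$ equals its minimum over $(D^*)^n$.
\end{lemma}
\begin{proof}
The assignment $e\circ\alpha$ satisfies every constraint that $\alpha$ satisfies.
\end{proof}

\begin{lemma}[Pinning]\label{lem:pin}
Let $\Gamma$ be a core and let $\alpha:V\to D$. There is a set $P_\alpha$ of $O(|V|+1)$ constraints, on $V$ and $q$ further variables, such that for every instance $f$ on $V$, the instance $f+P_\alpha$ is satisfiable if and only if $\alpha$ satisfies $f$.
\end{lemma}
\begin{proof}
Introduce a variable $y_v$ for each $v\in D$. Put $R(y_{a_1},\ldots,y_{a_k})$ in $P_\alpha$ for all $R\in\Gamma$ and $a\in R$. For each $x\in V$, also add the constraints obtained from these by writing $x$ in place of $y_{\alpha(x)}$. If $\alpha$ satisfies $f$, then setting $y_v=v$ extends it to a solution of $f+P_\alpha$.

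Conversely, let $\beta$ be a solution. The map $g(v)=\beta(y_v)$ is an endomorphism. So is the map obtained from $g$ by resetting its value at $\alpha(x)$ to $\beta(x)$. Both are permutations and they agree away from $\alpha(x)$, so $\beta(x)=g(\alpha(x))$. The inverse of $g$ is a power of $g$ and hence an endomorphism. Therefore $\alpha=g^{-1}\circ\beta|_V$ satisfies $f$.
\end{proof}

\subsection{Capturing and selection functions}

\begin{definition}[Capturing degree]
A function $p:D^k\to\mathbb Q$ has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ coordinates. It \emph{captures} $R$ if $p^{-1}(0)=R$. The least degree of a capturing function is $\cdeg(R)$.
\end{definition}

We have $\cdeg(R)\le k$, and $\cdeg(R)=0$ exactly when $R$ is empty or full. If all relations of a core are empty or full, then constant maps are endomorphisms and the domain has one element. The optimum is then the number of constraints that use an empty relation, which a counter can maintain.

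For $a,b\in D^k$, let $[a,b]=\prod_i\{a_i,b_i\}$, and let $\dist(a,b)$ be the number of coordinates where $a$ and $b$ differ. The following lemma takes the place of the Boolean duality in~\cite[Section 3.4]{BSV26}.

\begin{lemma}[Selection by boxes]\label{lem:select}
Let $d=\cdeg(R)\ge1$. There are a tuple $b\notin R$ and integers $c_a$ such that the function
\[
s(z)=\sum_{a:\ \dist(a,b)\ge d}c_a\,\one\bigl[z\in[a,b]\bigr]
\]
is positive at $b$ and zero at every other tuple outside $R$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the vector space of functions of degree less than $d$ that vanish on $R$. Each member of $\mathcal P$ also vanishes somewhere outside $R$, by the minimality of $d$. A vector space over $\mathbb Q$ is not a finite union of proper subspaces, so some $b\notin R$ is a zero of every member of $\mathcal P$. Hence, on functions of degree less than $d$, evaluation at $b$ is a rational combination of evaluations at tuples of $R$. Clearing denominators gives $\psi:D^k\to\Z$, supported on $R\cup\{b\}$, with $\psi(b)>0$ and
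\[
\sum_y\psi(y)p(y)=0\qquad\text{whenever $p$ has degree less than }d.
\]
For every $a\in D^k$, define
\[
m_a(y)=\prod_{i:\,a_i\ne b_i}\bigl(-\one[y_i=a_i]\bigr),\qquad c_a=\sum_y\psi(y)m_a(y).
\]
Since $m_a$ reads $\dist(a,b)$ coordinates, $c_a=0$ when $\dist(a,b)<d$. Thus
\[
s(z)=\sum_y\psi(y)\sum_{a:\ z\in[a,b]}m_a(y).
\]
The inner sum factors over coordinates. If $z_i\ne b_i$, then $a_i$ must equal $z_i$, and the factor is $-\one[y_i=z_i]$. If $z_i=b_i$, then $a_i$ is unrestricted, and the factor is $1-\sum_{v\ne b_i}\one[y_i=v]=\one[y_i=z_i]$. Therefore $s(z)=(-1)^{\dist(z,b)}\psi(z)$, which has the required values.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{theorem}[Main lower bound]\label{thm:lower}
Let $d=\cdeg(\core(\Gamma))\ge1$. There is a constant $c$ such that any randomized one-pass algorithm that decides $\CSP(\Gamma)$ with error at most $1/3$, on all strict-turnstile streams of length at most $n^c$, uses $\Omega(n^d\log\log n)$ bits.
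\end{theorem}

The proof has two ingredients. The first is a bound for sketches whose decoder only has to test one given assignment.

\begin{theorem}[Sketching lower bound]\label{thm:sketch}
Let $R\subseteq D^k$ have $d=\cdeg(R)\ge1$. Consider a linear sketch whose decoder receives an assignment $\alpha\in D^n$ as well, and reports whether $\alpha$ satisfies $f$. Suppose its error is at most $1/3$ for every $\alpha$ and every $R$-instance $f$ with frequencies at most $n^{k+2}$. Then its size is $\Omega(n^d\log\log n)$.
\end{theorem}

The second is the strict-turnstile transfer theorem, which we need for polynomial dimension and norm.

\begin{theorem}[{Jiang, Liu, and Yu~\cite[Corollary 7.2.2]{JLY26}}]\label{thm:transfer}
For every constant $c_0$ there is a constant $c$ such that the following holds for large $n$. Let $m\le n^{c_0}$ and $F:\Z_{\ge0}^m\to\{0,1\}$. Suppose a randomized $S$-bit one-pass algorithm computes $F$ with error at most $1/100$ on all strict-turnstile streams of length at most $n^c$. Then a linear sketch of size $O(S)$ computes $F(f)$ with error at most $1/3$ for each $f\in\Z_{\ge0}^m$ with $\|f\|_2\le n^{c_0}$.
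\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:core} we may assume that $\Gamma$ is a core. Choose $R\in\Gamma$ with $\cdeg(R)=d$. Given an $S$-bit algorithm, reduce its error to $1/100$ by a majority vote and apply Theorem~\ref{thm:transfer} with $c_0=2k+3$. We obtain a sketch $L$ of size $O(S)$ that decides satisfiability.

Let $f$ be an $R$-instance on $n-q$ variables with frequencies at most $n^{k+2}$. Given $L(f)$ and $\alpha$, we can compute $L(f+P_\alpha)=L(f)+L(P_\alpha)$, and $\|f+P_\alpha\|_2\le n^{c_0}$ for large $n$. By Lemma~\ref{lem:pin}, decoding this sketch tells us whether $\alpha$ satisfies $f$. Theorem~\ref{thm:sketch} now gives $S=\Omega(n^d\log\log n)$.
\end{proof}

The next two subsections prove Theorem~\ref{thm:sketch}. Fix $b$, $(c_a)$, and $s$ from Lemma~\ref{lem:select}.

\subsection{Construction}

\paragraph{Assignments.}
Let $\ell=\lfloor n/(kq)\rfloor$. Choose disjoint groups $V_1,\ldots,V_k$ of $1+(q-1)(\ell-1)$ variables each, and give all other variables a fixed value. Let $\mathcal C$ consist of the $R$-constraints whose $i$th variable lies in $V_i$ for every $i$.

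Let $\mathcal A$ be the set of assignments such that, in each group $V_i$, exactly one variable has value $b_i$ and exactly $\ell-1$ variables have each other value. We call the variable with value $b_i$ the \emph{center} of $V_i$. For $\alpha\in\mathcal A$, let $C_\alpha\in\mathcal C$ be the constraint on the $k$ centers. It is the only constraint in $\mathcal C$ that receives $b$.

For $C\in\mathcal C$, obtain $\alpha^C$ from $\alpha$ by exchanging, in each group, the values of the center and of the variable used by $C$. Then $\alpha^C\in\mathcal A$, and its centers are the variables of $C$. In particular,
\[
C_{\alpha^C}=C\qquad\text{and}\qquad\alpha^{C_\alpha}=\alpha.
\]

\paragraph{Cells.}
For $a\in D^k$, the \emph{$a$-merge} of $\alpha\in\mathcal A$ is obtained by changing the value of the center of $V_i$ to $a_i$, for every $i$. Assignments with the same $a$-merge form an \emph{$a$-cell}. The $a$-cells partition $\mathcal A$, and we write $X_a(\alpha)$ for the one containing $\alpha$.

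\begin{claim}\label{clm:cell}
The map $C\mapsto\alpha^C$ is a bijection from $\{C\in\mathcal C:\alpha(C)\in[a,b]\}$ to $X_a(\alpha)$. Every $a$-cell has $\ell^{\dist(a,b)}$ elements.
\end{claim}
\begin{proof}
Consider one group $V_i$. If $a_i=b_i$, merging changes nothing there, so every member of the cell agrees with $\alpha$ on $V_i$. Likewise, the only variable with value in $\{a_i,b_i\}$ is the center. If $a_i\ne b_i$, the merge gives the value $a_i$ to precisely the $\ell$ variables whose value under $\alpha$ lies in $\{a_i,b_i\}$. A member of the cell is obtained by choosing any one of these as the center, and this is the exchange that defines $\alpha^C$. The choices in different groups are independent.
\end{proof}

\paragraph{Encoding.}
For $h\in\Z^{\mathcal A}$ and a cell $X$, define the signed frequency vector
\[
\Phi_X(h)=\sum_{\beta\in X}h(\beta)\,e_{C_\beta}.
\]
Given a sketching map $L$, let $\Psi(h)$ be the list of the values $L(\Phi_X(h))$, where $X$ ranges over all $a$-cells for all $a$ with $\dist(a,b)\ge d$. The map $\Psi$ is a homomorphism. By Claim~\ref{clm:cell}, the list has at most $q^k|\mathcal A|/\ell^d$ entries.

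\subsection{Correctness}

We first show that the cells through $\alpha$ can be combined so that only one violated constraint survives.

\begin{claim}\label{clm:identity}
For all $h\in\Z^{\mathcal A}$ and $\alpha\in\mathcal A$,
\[
\sum_{a:\ \dist(a,b)\ge d}c_a\,\Phi_{X_a(\alpha)}(h)=\sum_{C\in\mathcal C}s(\alpha(C))\,h(\alpha^C)\,e_C.
\]
This vector has coefficient $s(b)h(\alpha)$ at $C_\alpha$, and zero at every other constraint violated by $\alpha$.
\end{claim}
\begin{proof}
Claim~\ref{clm:cell} gives
\[
\Phi_{X_a(\alpha)}(h)=\sum_{C\in\mathcal C}\one\bigl[\alpha(C)\in[a,b]\bigr]\,h(\alpha^C)\,e_C.
\]
The factor $h(\alpha^C)$ does not depend on $a$. Multiplying by $c_a$ and summing therefore proves the identity. Only $C_\alpha$ receives $b$, and $s$ vanishes on the other tuples outside $R$.
\end{proof}

Next, counting shows that a small sketch has many such vectors in its kernel.

\begin{claim}\label{clm:kernel}
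Let $Q\ge1$ be an integer, and suppose that $\log|\im L|\le\ell^d\log(Q+1)/(10q^k)$. For at least a $9/10$ fraction of all $\alpha\in\mathcal A$, there is a vector $z\in\ker L$, supported on $\mathcal C$, such that
\begin{enumerate}
\item[(i)] $z(C_\alpha)=Q!\,s(b)$, and $z$ vanishes on every other constraint violated by $\alpha$;
\item[(ii)] $\|z\|_\infty\le Q\cdot Q!\,\|s\|_\infty$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\mathcal A_0$ be the set of $\alpha$ such that $h(\alpha)=0$ for every $h\in\ker\Psi$ with $\|h\|_\infty\le Q$. Then $\Psi$ is injective on the vectors that are supported on $\mathcal A_0$ and have entries in $\{0,\ldots,Q\}$. Hence
\[
|\mathcal A_0|\log(Q+1)\le\frac{q^k|\mathcal A|}{\ell^d}\log|\im L|\le\frac{|\mathcal A|}{10}\log(Q+1).
\]
For $\alpha\notin\mathcal A_0$, choose $h\in\ker\Psi$ with $\|h\|_\infty\le Q$ and $h(\alpha)\ne0$. The vector in Claim~\ref{clm:identity} is an integer combination of vectors $\Phi_X(h)\in\ker L$. Multiply it by the integer $Q!/h(\alpha)$ to obtain $z$.
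\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Take $Q=\lfloor\sqrt{\log n}\rfloor$, so that $Q\cdot Q!\le2^{Q^2}\le n$ and $\log(Q+1)\ge\frac12\log\log n$. Suppose that the sketch has size at most $\ell^d\log(Q+1)/(10q^k)$.

Draw $\alpha$ uniformly from $\mathcal A$. Form $u$ by giving each constraint of $\mathcal C$ satisfied by $\alpha$ an independent uniform frequency in $[n^{k+2}]$, and giving all other constraints frequency zero. With equal probabilities, let
\[
f=u\qquad\text{or}\qquad f=u+Q!\,s(b)\,e_{C_\alpha}.
\]
The assignment $\alpha$ satisfies the first instance and not the second. For large $n$, all frequencies are at most $n^{k+2}$. This distribution does not depend on the seed.

Fix a seed, and an $\alpha$ for which Claim~\ref{clm:kernel} provides a vector $z$. Let $z'$ be the restriction of $z$ to the constraints satisfied by $\alpha$. Since $L(z)=0$,
\[
L\bigl(u+Q!\,s(b)\,e_{C_\alpha}\bigr)=L(u-z').
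\]
Shifting a uniform element of $[n^{k+2}]$ by $t$ moves its distribution by at most $|t|/n^{k+2}$ in total variation. The distance between $u$ and $u-z'$ is therefore at most
\[
\frac{\|z'\|_1}{n^{k+2}}\le\frac{n^k\cdot n\|s\|_\infty}{n^{k+2}}\le\frac1{10}
\]
for large $n$. For this $\alpha$, the decoder errs with probability at least $\frac12(1-\frac1{10})=0.45$. For every seed, its average error is thus at least $0.9\cdot0.45>1/3$, a contradiction. The size must exceed $\ell^d\log\log n/(20q^k)$.
\end{proof}

\begin{remark}[Bounded frequencies]
The same encoding gives an $\Omega(n^d)$ sketching bound with constant frequencies, as in the Boolean case. Alice holds $h\in\{0,1\}^{\mathcal A}$ and sends $\Psi(h)$. Bob, who holds $\alpha$, computes the sketch of the vector in Claim~\ref{clm:identity}. He adds $\|s\|_\infty$ copies of every constraint of $\mathcal C$ that $\alpha$ satisfies. The result has frequencies between $0$ and $2\|s\|_\infty$, and $\alpha$ satisfies it exactly when $h(\alpha)=0$. The $\Omega(|\mathcal A|)$ one-way communication bound for \textsf{INDEX}~\cite{KNR99} forces size $\Omega(\ell^d)$.
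\end{remark}

\subsection{Lower bound for exact sparsification}

\begin{corollary}\label{cor:lb-sparse}
Let $\Gamma$ be any language with $d=\cdeg(\Gamma)\ge1$. There is a constant $c$ such that any randomized one-pass algorithm that outputs an exact sparsifier with probability at least $2/3$, on all strict-turnstile streams of length at most $n^c$, uses $\Omega(n^d\log\log n)$ bits.
\end{corollary}
\begin{proof}
Extend the frequency vector by coordinates $g_{i,v}$ for $i\in[n]$ and $v\in D$. Let $F(f,g)=1$ if some solution of $f$ has $x_i=v$ whenever $g_{i,v}$ is odd, and let $F(f,g)=0$ otherwise. An $S$-bit sparsification algorithm, together with the parities of $g$, computes $F$ in $O(S+n)$ bits. After a majority vote, Theorem~\ref{thm:transfer} gives a sketch of size $O(S+n)$ for $F$.

Given $\alpha$, we can add to the sketch of $(f,0)$ the sketch of the vector with $g_{i,v}=\one[\alpha(x_i)=v]$. Decoding then tests whether $\alpha$ satisfies $f$. Theorem~\ref{thm:sketch}, applied to a relation of degree $d$, gives $S+n=\Omega(n^d\log\log n)$. Since $d\ge1$, the term $n$ is negligible.
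\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{theorem}[Main upper bound]\label{thm:upper}
Let $d=\cdeg(\Gamma)\ge1$. Given $0<\eps<1$, $0<\delta<1/2$, and a bound $\mu\ge1$ on all frequencies during the stream, a randomized one-pass strict-turnstile algorithm outputs a $(1\pm\eps)$-sparsifier with probability at least $1-\delta$. It uses
\[
O\bigl(n^d\eps^{-2}\polylog(n\mu/(\eps\delta))\bigr)
\]
bits. Its time per update and its time after the stream are polynomial in $n,\mu,\eps^{-1},\delta^{-1}$.
\end{theorem}

We first turn violations into nonzero inner products.

\begin{lemma}[Indicator representation]\label{lem:rep}
There are a dimension $N=O(n^d)$, a map $\phi:D^n\to\{0,1\}^N$, and vectors $u_C\in\Z^N$ with $\|u_C\|_1=O(1)$, such that $\alpha$ violates $C$ if and only if $\ip{u_C}{\phi(\alpha)}\ne0$. Each $u_C$ can be computed from $C$ in polynomial time and logarithmic space.
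\end{lemma}
\begin{proof}
Index the coordinates by the partial assignments to at most $d$ variables, and let $\phi(\alpha)$ record which of them agree with $\alpha$. For each $R\in\Gamma$, fix a capturing function of degree at most $d$. After scaling, it is an integer combination of indicators of partial assignments to at most $d$ coordinates.

Substitute the variables of $C$ into this combination. An indicator that demands two different values for one variable becomes zero. Every other indicator becomes a coordinate of $\phi$. Let $u_C$ collect the coefficients. Its $\ell_1$ norm is bounded by that of the original combination, and $\ip{u_C}{\phi(\alpha)}$ is the value of the capturing function at $\alpha(C)$.
\end{proof}

\subsection{Streaming row sparsification}

Fix an integer constant $\Lambda\ge1$. A \emph{dictionary} is a list $u_1,\ldots,u_m\in\Z^N$ with $\|u_i\|_1\le\Lambda$, in which each row can be computed from its index in polynomial time and polylogarithmic space. For $g\in\Z_{\ge0}^m$ and $x\in\{0,1\}^N$, put
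\[
\wt_g(x)=\sum_ig_i\,\one[\ip{u_i}{x}\ne0].
\]

\begin{theorem}[Row sparsification]\label{thm:rows}
Fix a dictionary, $0<\eps<1$, and $0<\delta<1/2$. Let a strict-turnstile stream keep all frequencies at most $\mu$ and end at $f\in\Z_{\ge0}^m$. A randomized one-pass algorithm outputs, with probability at least $1-\delta$, a vector $y\in\Z_{\ge0}^m$ with $\supp y\subseteq\supp f$ and
\[
(1-\eps)\wt_f(x)\le\wt_y(x)\le(1+\eps)\wt_f(x)\qquad\text{for all }x\in\{0,1\}^N.
\]
It uses $O_\Lambda(N\eps^{-2}\polylog(mN\mu/(\eps\delta)))$ bits. Its time per update and its time after the stream are polynomial in $m,N,\mu,\eps^{-1},\delta^{-1}$.
\end{theorem}

The proof is in Appendix~\ref{sec:algorithm}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The vectors of Lemma~\ref{lem:rep} form a dictionary with $m=|\Gamma|n^k$, and $\val_g(\alpha)=\wt_g(\phi(\alpha))$ for every instance $g$. Apply Theorem~\ref{thm:rows}.
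\end{proof}

\subsection{Upper bound for minimization}

\begin{corollary}\label{cor:min}
Let $d=\cdeg(\core(\Gamma))\ge1$. Within the space bound of Theorem~\ref{thm:upper}, and with probability at least $1-\delta$, one can find an assignment whose number of violations is at most $1+\eps$ times the optimum, together with a $(1+\eps)$-approximation of the optimum.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:core}, it suffices to work over the core. Compute a $(1\pm\eps/3)$-sparsifier $y$ and enumerate the assignments, using $O(n)$ further bits. Return a minimizer $\alpha$ of $\val_y$ and the estimate $\val_y(\alpha)/(1-\eps/3)$. Both $\val_f(\alpha)$ and this estimate lie between the optimum and $(1+\eps/3)/(1-\eps/3)\le1+\eps$ times the optimum.
\end{proof}

\section{Examples and limitations}\label{sec:examples}

\subsection{Examples}

\begin{corollary}[Linear equations]
Let $G$ be a nontrivial finite abelian group and let $k\ge2$. Let $\Gamma$ consist of the relations $R_\beta=\{z\in G^k:\sum_iz_i=\beta\}$ for $\beta\in G$. Then $\CSP(\Gamma)$, and $(1+\eps)$-approximation of $\MinCSP(\Gamma)$ for fixed $\eps$, have strict-turnstile space complexity $\widetilde\Theta(n^{\lceil k/2\rceil})$.
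\end{corollary}
\begin{proof}
An endomorphism $e$ satisfies $e(\beta)+(k-1)e(0)=\beta$ for all $\beta$, so it is a translation. Thus $\Gamma$ is a core. Let $j=\lceil k/2\rceil$ and let $\iota:G\to\Z$ be injective. The function
\[
\iota(z_1+\cdots+z_j)-\iota(\beta-z_{j+1}-\cdots-z_k)
\]
captures $R_\beta$ and has degree at most $j$.

Conversely, a function $p$ of degree less than $k/2$ is a combination of characters of $G^k$ that have fewer than $k/2$ nontrivial components. The ratio of two distinct such characters has a trivial component. It is therefore not of the form $(\chi,\ldots,\chi)$, and so it is nontrivial on the subgroup $R_0$. Hence these characters restrict to distinct characters of $R_0$, and they remain linearly independent on its coset $R_\beta$. If $p$ vanishes on $R_\beta$, then $p=0$. So $\cdeg(R_\beta)=j$, and Theorem~\ref{thm:main} applies.
\end{proof}

In particular $\cdeg(R_3)=2$. Since $R_3$ alone is a core~\cite[Section 6.2]{BSV26}, the complexity of $\CSP(R_3)$ is $\widetilde\Theta(n^2)$.

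Unique Games show why degree in the labels is the wrong parameter. Let $\Gamma$ contain the graph of every permutation $\pi$ of $D\subseteq\Z$, with $q\ge3$. This language is a core, since the image of an endomorphism is invariant under all permutations. The function $\pi(z_1)-z_2$ shows that $\cdeg(\Gamma)=1$. However, the graph of the permutation that swaps the two largest labels does not lie on a line, so its degree in the labels is at least two.

\subsection{Limitations}

No lower bound that holds for all languages can exceed that of Theorem~\ref{thm:lower} by more than a constant factor.

\begin{observation}\label{obs:loglog}
Let $\Gamma$ consist of the unary Boolean relations $\{0\}$ and $\{1\}$, so that $d=1$. On streams of length at most $n^c$, $\CSP(\Gamma)$ can be decided with $O(n\log\log n)$ bits.
\end{observation}
\begin{proof}
Let $f_{i,v}$ be the frequency of the constraint $x_i=v$. The instance is satisfiable exactly when $\sum_if_{i,0}f_{i,1}=0$. If this sum is nonzero, it has at most $2c\log n$ prime divisors. Keep all frequencies modulo a random prime among the first $\lceil6c\log n\rceil$ primes, and test the sum modulo that prime.
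\end{proof}

We do not determine the exact polylogarithmic factor for each language. Our streaming lower bounds also need polynomially large intermediate frequencies. They do not apply to streams in which every frequency stays in $\{0,1\}$, whose classification is posed as an open problem in~\cite{BSV26}.

\appendix
\section{Streaming algorithm and analysis}\label{sec:algorithm}

This appendix proves Theorem~\ref{thm:rows}. Zero rows contribute nothing to any weight, so we discard their updates and assume that all rows are nonzero. The notation $\widetilde O$ hides constants depending on $\Lambda$ and fixed powers of $\log(mN\mu/(\eps\delta))$. Products of two vectors are taken coordinatewise.

\subsection{Algorithm}

\paragraph{Parameters.}
Let $\lambda$ be the power of two in $(1/(2N),1/N]$. The numbers of sampling levels and of rounds per level are
\[
T=\lceil\log(2m/\delta)\rceil,\qquad J=T+\lceil\log\mu\rceil+1.
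\]
The error allowed in one level is $\gamma=\eps/(2T)$, and the failure probability allowed in one step is $\delta'=\delta/(2T(J+1))$. We also set
\begin{gather*}
Z=1+Jm(2\Lambda+1),\qquad \rho=\frac{\delta'}{J(J+\lceil\log m\rceil+1)},\\
K=\bigl\lceil768\Lambda^2J^2\gamma^{-2}\log(4Z/\rho)\bigr\rceil,\qquad h=N+\lceil\log(1/\rho)\rceil+2.
\end{gather*}
Thus $K=\widetilde O(\eps^{-2})$ and $h=\widetilde O(N)$.

\paragraph{Peeling.}
For $g\in\Z_{\ge0}^m$, let $M_g=\lambda I+\sum_ig_i^2u_iu_i^\top$. An integer vector $r$ is \emph{light for $g$} if $0\le r\le g$ and
\begin{equation}\label{eq:light}
K\,r_i^2\ip{u_i}{z}^2\le z^\top M_gz\qquad\text{for all }i\in[m]\text{ and }z\in\R^N.
\end{equation}
The algorithm uses the following subroutine.

\begin{lemma}[Peeling]\label{lem:peel}
There is a one-pass routine, using $\widetilde O(KN)$ bits and polynomial time, with the following guarantee. On any fixed strict-turnstile stream that keeps all frequencies below $2^J$ and ends at $g$, it returns with probability at least $1-\delta'$ an integer vector $\Delta$ such that $|\supp\Delta|\le50KN$ and $g-\Delta$ is light for $g$.
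\end{lemma}

\paragraph{The algorithm.}
\begin{enumerate}
\item Before the stream, draw independent masks $\xi_0,\ldots,\xi_{T-1}\in\{0,1\}^m$, each with $h$-wise independent uniform entries. Let $\chi_t=\xi_0\cdots\xi_{t-1}$, where $\chi_0$ is the all-ones vector.
\item During the stream, run an independent copy $\mathcal P_{t,j}$ of the peeling routine for each $0\le t<T$ and $1\le j\le J$. Whenever an index $i$ with $\chi_t(i)=1$ is updated, pass that update to $\mathcal P_{t,j}$ exactly $2^t$ times.
\item After the stream, set $y=\nu=0$. For $t=0,\ldots,T-1$, do the following.
\begin{enumerate}
\item For $j=1,\ldots,J$: give $\mathcal P_{t,j}$ a further $\nu_i$ deletions of each index $i$, obtain its output $\Delta$, and add $\Delta$ to both $y$ and $\nu$.
\item Replace $\nu$ by $2\xi_t\nu$.
\end{enumerate}
\item Return $y$.
\end{enumerate}
The vectors $y$ and $\nu$ are stored as sparse lists. The algorithm aborts if a copy exceeds its space or time allowance, or returns an output that is too large. This happens only after some copy has failed.

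\subsection{Correctness}

A \emph{chain} is a sequence $g^0,\ldots,g^J$ of nonnegative integer vectors with entries below $2^J$, in which each $g^j$ is light for $g^{j-1}$. Besides Lemma~\ref{lem:peel}, we need two facts about chains. We state them, deduce the theorem, and then prove all three lemmas.

\begin{lemma}[Counting]\label{lem:count}
Fix a chain and numbers $\theta,w\ge1$. As $x$ ranges over the vectors in $\{0,1\}^N$ with $\wt_{g^0}(x)\le w$, the list $(\ip{u_i}{x})_{i:\,g_i^J\ge\theta}$ takes at most $Z^{\lfloor24\Lambda^2w/(K\theta)\rfloor}$ values.
\end{lemma}

\begin{lemma}[Sampling]\label{lem:sample}
Fix a chain, let $r=g^J$, and let $\xi\in\{0,1\}^m$ have $h$-wise independent uniform entries. With probability at least $1-\delta'$,
\[
|\wt_{2\xi r}(x)-\wt_r(x)|\le\gamma\wt_{g^0}(x)\qquad\text{for all }x\in\{0,1\}^N.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
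During level $t$, define the \emph{remainder} $g=2^t\chi_tf-\nu$. It is used only in the analysis. Initially $g=f$. A round of step 3(a) moves $\Delta$ from $g$ to $y$, and step 3(b) replaces $g$ by $2\xi_tg$. As long as no copy has failed, $\nu\ge0$ and
\[
0\le g\le2^t\chi_tf<2^J.
\]

The input to $\mathcal P_{t,j}$ is therefore a strict-turnstile stream that ends at the current remainder. This stream is determined by the earlier masks and earlier copies, so it is independent of the randomness of $\mathcal P_{t,j}$. Lemma~\ref{lem:peel} thus applies to each round. If the rounds of level $t$ succeed, the successive remainders form a chain. This chain does not depend on $\xi_t$, so Lemma~\ref{lem:sample} applies to step 3(b).

Summing over the possible first failures, all these steps succeed except with probability $T(J+1)\delta'=\delta/2$. Also, $\chi_T\ne0$ with probability at most $m2^{-T}\le\delta/2$. Assume that neither bad event occurs. Then the final remainder is zero. Every $\Delta$ satisfies $0\le\Delta\le g$, so $y\ge0$ and $\supp y\subseteq\supp f$.

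Fix $x$, and let $W_t=\wt_y(x)+\wt_g(x)$ at the start of level $t$. Step 3(a) preserves this sum. By Lemma~\ref{lem:sample}, step 3(b) changes it by at most $\gamma W_t$. We have $W_0=\wt_f(x)$ and $W_T=\wt_y(x)$ for the final $y$. The approximation follows from $(1-\gamma)^T\ge1-\eps$ and $(1+\gamma)^T\le e^{\eps/2}\le1+\eps$.

The $TJ$ copies use $\widetilde O(KN)=\widetilde O(N\eps^{-2})$ bits in total. The lists $y$ and $\nu$ have at most $50TJKN$ entries, each of $\widetilde O(1)$ bits. A mask is specified by a random polynomial of degree less than $h$ over a binary field with at least $m$ elements, which takes $\widetilde O(N)$ bits. Finally, $2^J$ is polynomial in $m,\mu,\delta^{-1}$, so all steps take polynomial time.
\end{proof}

\subsubsection{Peeling}

We use the following case of the recovery theorem of Bandekar, Sharma, and Velusamy.

\begin{theorem}[{\cite[Theorem 5.5 and Appendix A]{BSV26}}]\label{thm:recovery}
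Fix a dictionary, a power of two $\lambda\le1$, and $0<\delta_0<1/2$. Let a strict-turnstile stream keep all frequencies at most $\mu_0$ and end at $g$. A randomized one-pass algorithm returns a list of rows with positive dyadic weights $\omega_i$ such that, with probability at least $1-\delta_0$, the matrix $H=\lambda I+\sum_i\omega_iu_iu_i^\top$ satisfies
\[
\tfrac78M_g\preceq H\preceq\tfrac98M_g.
\]
For $Q=2+mN\mu_0/(\delta_0\lambda)$, the weights have $O_\Lambda(\log Q)$ bits and the algorithm uses $O_\Lambda(N\polylog Q)$ bits. Its time per update and its time after the stream are polynomial in $Q$.
\end{theorem}

We also use CountSketch~\cite{CCF04}. This is a random $\{0,\pm1\}$ matrix $\Pi$ with $O(\zeta^{-2}\log(1/\delta_0))$ rows and a seed of polylogarithmic length. For any fixed vector $X$ and index $i$, it estimates $X_i$ from $\Pi X$ within $\zeta\|X\|_2$, except with probability $\delta_0$.

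\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Run Theorem~\ref{thm:recovery} with failure probability $\delta'/2$. Let $U_g$ be the matrix with rows $g_iu_i^\top$. Independently maintain $\Pi U_g$, for a CountSketch with $\zeta=1/(10\sqrt K)$ and failure probability $\delta'/(2m)$. This matrix is linear in $g$ and occupies $\widetilde O(KN)$ bits. Assume that $H$ is accurate, and write $\|v\|_H^2=v^\top Hv$ and $\tau_i=u_i^\top M_g^{-1}u_i$. We process the indices one at a time.

\emph{The query vector.} We compute $v_i$ with
\[
\|v_i-H^{-1}u_i\|_H\le\tfrac1{10}\|H^{-1}u_i\|_H
\]
by rounded Richardson iteration, as in~\cite[Appendix A]{BSV26}. The eigenvalues of $H$ lie in $[\lambda,\kappa]$, where $\kappa=2(1+m4^J\Lambda^2)$. The step $v\leftarrow v+(u_i-Hv)/\kappa$ multiplies the Euclidean error by at most $1-\lambda/\kappa$. Polynomially many steps, rounded to inverse-polynomial precision, therefore reach error $1/(10\kappa)$. This suffices, because $\|H^{-1}u_i\|_H^2\ge1/\kappa$ for a nonzero integer row. Products with $H$ are computed from its list, so the workspace is $\widetilde O(N)$ bits.

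Put $\pi_i=\ip{u_i}{v_i}$ and $\tau_i'=u_i^\top H^{-1}u_i$. Then $\pi_i\ge0.9\tau_i'$ and $\|v_i\|_H^2\le1.21\tau_i'$. Cauchy--Schwarz gives $\pi_i^2\le\tau_i'\|v_i\|_H^2$. Since $\frac89\tau_i\le\tau_i'\le\frac87\tau_i$, the known quantity $\sigma_i=\|v_i\|_H/\pi_i$ satisfies
\begin{equation}\label{eq:sigma}
\tfrac12\le\sigma_i^2\tau_i\le2.
\end{equation}

\emph{The estimate.} The vector $U_gv_i$ has $i$th coordinate $g_i\pi_i$. Its squared norm is at most $v_i^\top M_gv_i\le\frac87\sigma_i^2\pi_i^2$. It does not depend on $\Pi$, and its sketch is $(\Pi U_g)v_i$. Dividing the CountSketch estimate by $\pi_i$ gives a number $\hat g_i$ with
\[
|\hat g_i-g_i|\le\eta_i:=\frac{\sigma_i}{5\sqrt K}.
\]
This holds for all $i$ simultaneously, except with probability $\delta'/2$.

\emph{The output.} Set $\Delta_i=\max\{0,\lceil\hat g_i-2\eta_i\rceil\}$. Since $g_i$ is a nonnegative integer, $0\le g_i-\Delta_i\le\min\{g_i,3\eta_i\}$. By~\eqref{eq:sigma},
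\[
K(g_i-\Delta_i)^2\tau_i\le\tfrac9{25}\sigma_i^2\tau_i\le1.
\]
Together with $\ip{u_i}{z}^2\le\tau_i\,z^\top M_gz$, this proves~\eqref{eq:light}. If $\Delta_i>0$, then $g_i>\eta_i$, and so $g_i^2\tau_i>1/(50K)$. As $\sum_ig_i^2\tau_i=\operatorname{tr}(I-\lambda M_g^{-1})\le N$, there are at most $50KN$ such indices.
\end{proof}

\subsubsection{Counting}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $0\le j\le J$, let $\theta_j=2^{J-j}\theta$ and $A_j=\{i:g_i^j\ge\theta_j\}$. Then $A_0$ is empty, and $A_J$ is the index set in the statement. Fix $x\in\{0,1\}^N$ with $\wt_{g^0}(x)\le w$. We show that its inner products on $A_j$ are determined by those on $A_{j-1}$ and a few more.

For $j\ge1$, consider the positive definite form
\[
E(z)=\lambda\|z\|_2^2+\sum_{i\notin A_{j-1}}(g_i^{j-1})^2\ip{u_i}{z}^2.
\]
The rows in this sum have $g_i^{j-1}<2\theta_j$, and $|\ip{u_i}{x}|\le\Lambda$. Hence
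\[
E(x)\le\lambda N+2\theta_j\Lambda^2\wt_{g^{j-1}}(x)\le3\Lambda^2\theta_jw.
\]
For $S\subseteq A_j$, let $x_S$ minimize $E$ among the real vectors whose inner products on $A_{j-1}\cup S$ agree with those of $x$. The vector $x_S$ depends on $x$ only through these inner products, and $E(x_S)\le E(x)$.

Start with $S=\varnothing$. While some $i\in A_j$ has $|\ip{u_i}{x-x_S}|\ge1/2$, add it to $S$. Consider one such step, and put $z=x_{S\cup\{i\}}-x_S$. The inner products of $z$ vanish on $A_{j-1}\cup S$. By the minimality of $x_S$, the vectors $z$ and $x_S$ are orthogonal with respect to $E$. Also $E(z)=z^\top M_{g^{j-1}}z$, because the omitted rows contribute zero. Since $g^j$ is light for $g^{j-1}$,
\[
E(x_{S\cup\{i\}})-E(x_S)=E(z)\ge K(g_i^j)^2\ip{u_i}{z}^2\ge\frac{K\theta_j^2}4.
\]
The process therefore stops with $|S|\le12\Lambda^2w/(K\theta_j)$. At that point, for every $i\in A_j$, the integer nearest to $\ip{u_i}{x_S}$ is $\ip{u_i}{x}$.

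Record the triple $(j,i,\ip{u_i}{x})$ for each index added in phase $j$. By induction on $j$, these records determine all inner products on $A_J$. Since $\sum_{j\ge1}1/\theta_j<2/\theta$, there are at most $24\Lambda^2w/(K\theta)$ records. Each is one of $Z-1$ possible triples, which gives the stated count.
\end{proof}

\subsubsection{Sampling}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $\theta\le2^{J-1}$ and $w\le2^{J+\lceil\log m\rceil}$ range over the powers of two that are at least one. There are $\delta'/\rho$ such pairs. Define
\[
Y_\theta(x)=\sum_{i:\ \theta\le r_i<2\theta}(2\xi_i-1)\,r_i\,\one[\ip{u_i}{x}\ne0].
\]
We claim that, for each pair $(\theta,w)$, with probability at least $1-\rho$,
\begin{equation}\label{eq:class}
|Y_\theta(x)|\le\frac{\gamma w}{2J}\qquad\text{for all }x\in\{0,1\}^N\text{ with }\wt_{g^0}(x)\le w.
\end{equation}

Put $s=24\Lambda^2w/(K\theta)$. If $s<1$, then by Lemma~\ref{lem:count} all these $x$ have the same list of inner products as $x=0$. Thus $Y_\theta(x)=0$, and the claim holds.

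Suppose that $s\ge1$. By Lemma~\ref{lem:count}, and because there are only $2^N$ vectors $x$, at most $2^{\min\{s\log Z,N\}}$ distinct random variables $Y_\theta(x)$ occur. Let $p$ be the least even integer that is at least $\min\{s\log Z,N\}+\log(1/\rho)$. Then $p\le h$ and $p\le s\log(4Z/\rho)$.

The squared coefficients of $Y_\theta(x)$ sum to at most $2\theta\wt_r(x)\le2\theta w$. Its $p$th moment is the same as under fully independent signs, so Khintchine's inequality gives $\mathbb E\,Y_\theta(x)^p\le(2p\theta w)^{p/2}$. By Markov's inequality,
\[
\Pr\bigl[|Y_\theta(x)|>2\sqrt{2p\theta w}\bigr]\le2^{-p}.
\]
A union bound over the distinct variables costs at most $\rho$. The choice of $K$ gives
\[
2\sqrt{2p\theta w}\le w\sqrt{\frac{192\Lambda^2\log(4Z/\rho)}K}\le\frac{\gamma w}{2J},
\]
which proves the claim.

With probability at least $1-\delta'$, inequality~\eqref{eq:class} holds for all pairs. Now fix $x$. If $\wt_{g^0}(x)=0$, both weights in the lemma are zero. Otherwise, choose $w$ with $w/2<\wt_{g^0}(x)\le w$. Summing over the $J$ values of $\theta$ yields
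\[
|\wt_{2\xi r}(x)-\wt_r(x)|\le\sum_\theta|Y_\theta(x)|\le\frac{\gamma w}2\le\gamma\wt_{g^0}(x).\qedhere
\]
\end{proof}

\end{document}
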